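\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Schub}{\mathfrak{S}}

\title[From quantum Schubert polynomials to $k$-Schur functions]{From quantum Schubert polynomials to $k$-Schur functions via the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Shimozono proved that a rational substitution turns quantum Schubert polynomials into $k$-Schur functions, up to explicit denominators. We derive their theorem from the $k$-Pieri rule and the classical Monk rule by computing one commutator. The proof uses no geometry and no form of Peterson's isomorphism.
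\end{abstract}

\maketitle

\section{The theorem}

\subsection{Quantum Schubert polynomials}
Fix $n\ge2$, and write $e_i(m)$ for the $i$-th elementary symmetric polynomial in $x_1,\dots,x_m$. Its quantum analogue is given by
\begin{equation}\label{E:E}
E^q_i(m)=E^q_i(m-1)+x_mE^q_{i-1}(m-1)+q_{m-1}E^q_{i-2}(m-2),
\end{equation}
with $E^q_0(0)=1$ and $E^q_i(m)=0$ unless $0\le i\le m$. For $w\in S_n$, the Schubert polynomial $\Schub_w$ is a unique linear combination of the products $e_{i_1}(1)\cdots e_{i_{n-1}}(n-1)$ with $0\le i_m\le m$. Replacing each $e_i(m)$ by $E^q_i(m)$ in this expansion gives the quantum Schubert polynomial $\Schub^q_w$ of Fomin, Gelfand, and Postnikov \cite{FGP}.

\subsection{$k$-Schur functions}
Put $k=n-1$. The $k$-Schur functions $s^{(k)}_\la$, indexed by the partitions with $\la_1\le k$, form a basis of $\Lambda_{(n)}=\C[h_1,\dots,h_{n-1}]$. As in \cite{L,LS}, we mean the $t=1$ functions of Lapointe and Morse \cite{LM}. They are characterized by a Pieri rule, which is recalled in Theorem \ref{T:Pieri}. Let $K$ be the fraction field of $\Lambda_{(n)}$.

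\subsection{The substitution}
For $1\le i\le n-1$, let $R_i=(i^{n-i})$ and $R'_i=(i^{n-i-1},i-1)$. Write $\tau_i$ for the Schur function $s_{R_i}$, and put $\tau_0=\tau_n=1$. The algebra map $\Phi:\C[x_1,\dots,x_n,q_1,\dots,q_{n-1}]\to K$ is defined by $\Phi(x_1+\dots+x_n)=0$ and
\[
\Phi(x_1+\dots+x_i)=\frac{s_{R'_i}}{\tau_i},\qquad
\Phi(q_i)=\frac{\tau_{i-1}\tau_{i+1}}{\tau_i^2}\qquad(1\le i\le n-1).
\]

\begin{theorem}[Lam and Shimozono \cite{LS}]\label{T:main}
For every $w\in S_n$,
\[
\Phi(\Schub^q_w)=\frac{s^{(k)}_{\la(w)}}{\prod_{i\in\Des(w)}s_{R_i}}.
\]
Here $\Des(w)=\{i\mid w(i)>w(i+1)\}$, and $\la(w)$ is the partition of \cite{LS}, recalled in Section \ref{S:la}.
\end{theorem}

\begin{example}
For $n=3$ we have $\tau_1=e_2$ and $\tau_2=h_2$. If $w=[3,1,2]$, then $\Schub_w^q=x_1^2-q_1$, whose image is $(h_1^2-h_2)/e_2^2=1/e_2$. In this case $\Des(w)=\{1\}$ and $\la(w)=\varnothing$.
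\end{example}

The proof rests on the fact that a linear map $\Lambda_{(n)}\to K$ which commutes with $h_1,\dots,h_{n-1}$ is multiplication by its value at $1$. In Section \ref{S:windows} we express multiplication by $h_r$ as an operator $H_r$ on integer vectors. In Section \ref{S:Monk} we define operators $X_j$ on the same vectors and check that $[H_r,X_j]=0$. One evaluation then shows that $X_j$ is multiplication by $\Phi(x_j)$. In Section \ref{S:Schub} this is matched with the recursion \eqref{E:E}, and in Section \ref{S:la} we read off $\la(w)$.

The proof in \cite{LS} identifies the two families with Schubert classes, in the quantum cohomology of the flag manifold \cite{FGP} and in the homology of the affine Grassmannian \cite{L}. It then applies Peterson's isomorphism, which is proved by torus-equivariant methods in \cite{LS10,LL,C}. There are equivariant and $K$-theoretic versions of the theorem \cite{LS11,IIN,IINY}; the last of these is proved with Demazure operators on equivariant $K$-theory. We use none of these results, nor Kostant's solution of the Toda lattice, nor the quantum Monk formula. We quote only the basic properties of $k$-Schur functions in Theorem \ref{T:Pieri} and the classical facts about Schubert polynomials listed in Section \ref{S:Schub}.

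\begin{remark}
Several ideas below come from earlier work. The plan of comparing the two bases through multiplication by divisor classes is that of \cite{LS10}. The operators $T_{ab}$ and $X_j$ are the quantum Bruhat operators and Dunkl elements of Fomin and Kirillov \cite{FK}, written so as to display the cyclic symmetry found by Postnikov \cite{Po}. The function $\ell$ is the semi-infinite length, which goes back to Lusztig \cite{Lu} and Peterson. The induction in Proposition \ref{P:E} is adapted from \cite{FGP}.

The work closest to Section \ref{S:Monk} is that of Berg, Saliola, and Serrano \cite{BSS}. They compute the commutator of the Pieri operators with a down operator for the affine Bruhat order, and use it to expand $s_{R'_i}$ in the affine nilCoxeter algebra. Proposition \ref{P:commute} is a level zero analogue of their relation, and the telescoping sum in its proof has counterparts in \cite{L,BSS}. Our contribution is the observation that this analogue has a short direct proof and suffices for Theorem \ref{T:main}.
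\end{remark}

\section{Windows and the Pieri rule}\label{S:windows}

\subsection{Windows}
All congruences between integers are modulo $n$. A \emph{window} is a vector $y\in\Z^n$ whose entries are pairwise incongruent. We identify $w\in S_n$ with the window $[w(1),\dots,w(n)]$. Operators and functions on windows are extended $\C$-linearly to formal sums of windows.

Let $\eps_1,\dots,\eps_n$ be the standard basis of $\Z^n$, and let $\omega_i=\eps_1+\dots+\eps_i$ for $0\le i\le n$. We call $y\mapsto y+\omega_n$ the \emph{shift}, and $y\mapsto y+n\mu$ with $\mu\in\Z^n$ a \emph{translation}. Every window is a translate of a permutation, and also of an increasing window. Put
\[
\ell(y)=\sum_{a<b}\ell_{ab}(y),\qquad \ell_{ab}(y)=\Big\lceil\frac{y_a-y_b}{n}\Big\rceil .
\]
On $S_n$ this is the usual length. It is shift invariant, and
\begin{equation}\label{E:length}
\ell(y+n\eps_a)=\ell(y)+n+1-2a.
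\end{equation}

For $i\in\Z/n\Z$, let $s_i$ be the bijection of $\Z$ that exchanges $p$ and $p+1$ for all $p\equiv i$. It acts on windows entrywise. The \emph{$i$-pair} of $y$ is the pair of positions $a<b$ holding the residues $i$ and $i+1$, in either order. Applying $s_i$ raises this $\ell_{ab}$ by $1$ if $y_a\equiv i$, and lowers it by $1$ if $y_a\equiv i+1$. The other summands of $\ell$ do not change, since the other differences move by at most $1$ and are never multiples of $n$. Define
\[
u_iy=\begin{cases}s_iy&\text{if }\ell(s_iy)=\ell(y)-1,\\0&\text{otherwise.}\end{cases}
\]
Thus $u_iy\ne0$ exactly when the residue $i+1$ lies to the left of the residue $i$. In that case $u_i$ lowers one entry by $1$ and raises a later entry by $1$, so an increasing window stays increasing.

The operators $u_i$ and $u_{i'}$ commute unless $i'=i\pm1$. For $A\subsetneq\Z/n\Z$, let $u_A$ be the product of the $u_i$ with $i\in A$, where $u_{i+1}$ is written to the left of $u_i$ whenever both occur. Set
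\[
H_r=\sum_{|A|=r}u_A\qquad(1\le r\le n-1).
\]
Translations commute with each $u_i$, and the shift conjugates $u_i$ to $u_{i+1}$. Hence both commute with $H_r$.

\subsection{The Pieri rule}
For an increasing window $y$, let $\beta(y)$ be the partition with parts at most $k$ in which $r$ has multiplicity
\begin{equation}\label{E:beta}
\#\{p\in\Z\mid y_r<p<y_{r+1},\ p\equiv y_j\text{ for some }j>r\}.
\end{equation}
Put $F(y)=s^{(k)}_{\beta(y)}$. In particular $F(\id)=1$.

\begin{theorem}[Lapointe and Morse \cite{LM05,LM}]\label{T:Pieri}
The map $\beta$ is a bijection from shift orbits of increasing windows to partitions with parts at most $k$. For increasing $y$ and $1\le r\le n-1$,
\begin{equation}\label{E:Pieri}
F(H_ry)=h_rF(y).
\end{equation}
Moreover $s^{(k)}_\la=s_\la$ whenever $\la$ is contained in one of the rectangles $R_i$.
\end{theorem}

\begin{remark}
Here is the dictionary with the usual notation. Each shift orbit of increasing windows has one member $y$ with entry sum $\binom{n+1}2$. These members are the windows of the Grassmannian affine permutations, and their Coxeter length is $-\ell(y)$ \cite[\S8.3]{BB}. The $k$-Pieri rule, as stated for instance in \cite[\S2.6]{BSS2}, is a sum over the length-additive Grassmannian products $vy$ with $v$ cyclically decreasing of length $r$. Right factors of reduced words of Grassmannian elements are Grassmannian, so these products are the nonzero $u_Ay$ with $|A|=r$.

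The partition usually attached to $y$ counts the hooks of length less than $n$ in each row of the $n$-core $\kappa=y\cdot\varnothing$ \cite{LM05}. The beads $\kappa_i-i+1$ of this core are the integers $y_j-cn$ with $c\ge1$. In the row of a bead $p$, the hooks of length less than $n$ correspond to the non-beads strictly between $p-n$ and $p$. There is one of these for each $j$ with $y_j<p$. So the parts equal to $r$ correspond to the beads between $y_r$ and $y_{r+1}$, as in \eqref{E:beta}.
\end{remark}

\begin{lem}\label{L:unique}
Let $G$ be a shift invariant $K$-valued function on increasing windows such that $G(H_ry)=h_rG(y)$ for all $r$ and $y$. Then $G=G(\id)F$.
\end{lem}
\begin{proof}
The $k$-Schur functions are a basis, so $G=\gamma\circ F$ for a linear map $\gamma:\Lambda_{(n)}\to K$. By \eqref{E:Pieri}, $\gamma$ commutes with multiplication by each $h_r$. Hence $\gamma(f)=\gamma(1)f$ for all $f$.
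\end{proof}

\subsection{$k$-rectangles}
A first use of Lemma \ref{L:unique} recovers the rectangle factorization of \cite{LM}, in the following form.

\begin{prop}\label{P:extend}
The function $F$ extends to a shift invariant $K$-valued function on all windows, which satisfies \eqref{E:Pieri} and
\begin{equation}\label{E:rect}
F(y-n\omega_i)=\tau_iF(y)\qquad(0\le i\le n).
\end{equation}
\end{prop}
\begin{proof}
First let $y$ be increasing. Then \eqref{E:rect} is clear for $i=0,n$. For the other $i$, apply Lemma \ref{L:unique} to $G(y)=F(y-n\omega_i)$, noting that $\beta(\id-n\omega_i)=R_i$.

For arbitrary $y$, choose integers $d_i\ge0$ such that $y'=y-n\sum_i d_i\omega_i$ is increasing, and put $F(y)=F(y')/\prod_i\tau_i^{d_i}$. Enlarging the $d_i$ does not change this value, so $F$ is well defined and satisfies \eqref{E:rect}. Each translation now multiplies $F$ by a fixed nonzero element of $K$. Since translations commute with the shift and with $H_r$, the other two properties pass from increasing windows to all windows.
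\end{proof}

Write $q_{ab}=q_aq_{a+1}\cdots q_{b-1}$ for $a<b$. Since $\eps_i-\eps_{i+1}=2\omega_i-\omega_{i-1}-\omega_{i+1}$, equation \eqref{E:rect} gives
\begin{equation}\label{E:q}
F\big(y+n(\eps_a-\eps_b)\big)=\Phi(q_{ab})F(y).
\end{equation}

\section{Monk operators}\label{S:Monk}

\subsection{The operators}
For $a<b$, let $\rho_{ab}y$ be obtained from $y$ by replacing $(y_a,y_b)$ with $(y_b+nc,\,y_a-nc)$, where $c=\ell_{ab}(y)$. Equivalently, $\rho_{ab}y=y+d(\eps_a-\eps_b)$, where $0<d<n$ and $d\equiv y_b-y_a$. So $\rho_{ab}$ commutes with translations and with the shift.

Let $t_{ab}\in S_n$ be the transposition of $a$ and $b$, which has length $2(b-a)-1$, and let $w\in S_n$. If $w(a)<w(b)$, then $\rho_{ab}w=wt_{ab}$, which is longer than $w$. If $w(a)>w(b)$, then $\rho_{ab}w=wt_{ab}+n(\eps_a-\eps_b)$, and \eqref{E:length} gives
\[
\ell(\rho_{ab}w)=\ell(wt_{ab})+\ell(t_{ab})+1>\ell(w).
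\]
By translation, $\ell(\rho_{ab}y)>\ell(y)$ for every window $y$. Define
\[
T_{ab}y=\begin{cases}\rho_{ab}y&\text{if }\ell(\rho_{ab}y)=\ell(y)+1,\\0&\text{otherwise,}\end{cases}
\qquad\quad
X_j=\sum_{b>j}T_{jb}-\sum_{a<j}T_{aj}.
\]
These operators also commute with translations and with the shift. On permutations we have just seen that
\begin{equation}\label{E:T}
T_{ab}w=\begin{cases}
wt_{ab}&\text{if }\ell(wt_{ab})=\ell(w)+1,\\
wt_{ab}+n(\eps_a-\eps_b)&\text{if }\ell(wt_{ab})=\ell(w)-\ell(t_{ab}),\\
0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The commutator}
Fix $j\in\{1,\dots,n\}$. For $i\in\Z/n\Z$, let $P_iy=y$ if $y_j\equiv i$, and $P_iy=0$ otherwise. Since $s_i$ exchanges the residues $i$ and $i+1$,
\begin{equation}\label{E:P}
u_iP_i=P_{i+1}u_i,\qquad u_iP_m=P_mu_i\quad(m\ne i,i+1).
\end{equation}

\begin{lem}\label{L:local}
We have $[u_i,X_j]=P_i-P_{i+1}$.
\end{lem}
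\begin{proof}
We compute $[u_i,T_{ab}]y$. Suppose first that $(a,b)$ is not the $i$-pair of $y$. Then $\ell_{ab}(s_iy)=\ell_{ab}(y)$. As $s_i(p+n)=s_i(p)+n$, it follows that $s_i\rho_{ab}y$ and $\rho_{ab}s_iy$ are the same window $z$. Now $\rho_{ab}$ raises $\ell$ by at least $1$, and $s_i$ lowers it by at most $1$. So $u_iT_{ab}y$ and $T_{ab}u_iy$ both equal $z$ if $\ell(z)=\ell(y)$, and both vanish otherwise. Thus $[u_i,T_{ab}]y=0$.

Now let $(a,b)$ be the $i$-pair. If $y_a\equiv i$, then $u_iy=0$, $T_{ab}y=s_iy$, and $u_is_iy=y$. Hence $[u_i,T_{ab}]y=y$. If $y_a\equiv i+1$, then both $u_iy=s_iy$ and $\rho_{ab}y$ fall under the previous case, so $T_{ab}u_iy=y$ and $u_i\rho_{ab}y=0$. Hence $[u_i,T_{ab}]y=-y$.

The coefficient of $T_{ab}$ in $X_j$ is $1$ if $j=a$, is $-1$ if $j=b$, and is $0$ otherwise. Therefore $[u_i,X_j]y$ is $y$ if $y_j\equiv i$, is $-y$ if $y_j\equiv i+1$, and is $0$ otherwise.
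\end{proof}

\begin{prop}\label{P:commute}
We have $[H_r,X_j]=0$ for $1\le r\le n-1$.
\end{prop}
\begin{proof}
By the Leibniz rule, $[u_A,X_j]$ is the sum over $i\in A$ of the terms $U(P_i-P_{i+1})U'$, where $u_A=Uu_iU'$. The product $U$ contains neither $u_{i-1}$ nor $u_i$, so it commutes with $P_i$. The product $U'$ contains neither $u_i$ nor $u_{i+1}$, so it commutes with $P_{i+1}$. Also $UU'=u_B$ for $B=A\setminus\{i\}$. Hence
\[
[H_r,X_j]=\sum_{|B|=r-1}\ \sum_{i\notin B}\big(P_iu_B-u_BP_{i+1}\big).
\]
For $i\notin B$, let $i^+$ be the first of the residues $i+1,i+2,\dots$ that is not in $B$. Move $P_{i+1}$ to the left through $u_B$ using \eqref{E:P}. Its index is raised by the factors $u_{i+1},\dots,u_{i^+-1}$ in turn, and is unaffected by the others. So $u_BP_{i+1}=P_{i^+}u_B$. Since $i\mapsto i^+$ permutes the complement of $B$, each inner sum is zero.
\end{proof}

\begin{prop}\label{P:Monk}
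For every window $y$, we have $F(X_jy)=\Phi(x_j)F(y)$.
\end{prop}
\begin{proof}
By Propositions \ref{P:extend} and \ref{P:commute}, Lemma \ref{L:unique} applies to $G=F\circ X_j$. So $F(X_jy)=F(X_j\id)F(y)$ for increasing $y$, and then for all $y$ by translation.

It remains to show that $F(X_j\id)=\Phi(x_j)$. By \eqref{E:T}, $(X_1+\dots+X_m)\id$ equals $t_{m,m+1}$ for $m<n$, and $0$ for $m=n$. The window
\[
t_{m,m+1}-n\omega_m=[1-n,\dots,m-1-n,\ \ m+1-n,\ \ m,\ \ m+2,\dots,n]
\]
is increasing. In \eqref{E:beta}, the integers $p=m+2-n,\dots,0$ give $n-m-1$ parts equal to $m$. The only other contribution, present when $m>1$, is a part $m-1$ from $p=m-n$. The partition is thus $R'_m$, and $F(t_{m,m+1})=s_{R'_m}/\tau_m=\Phi(x_1+\dots+x_m)$.
\end{proof}

\begin{example}
Let $n=3$ and $y=[0,2,4]$, so that $F(y)=h_1$. Then $X_1y$ is the formal sum of $[2,0,4]$ and $[1,2,3]$. We have $F([2,0,4])=F([-1,0,4])/\tau_1=h_2/e_2$. So $F(X_1y)=h_2/e_2+1=h_1^2/e_2=\Phi(x_1)F(y)$.
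\end{example}

\section{Images of quantum Schubert polynomials}\label{S:Schub}

Let $I\subset\C[x_1,\dots,x_n]$ be the ideal generated by $e_1(n),\dots,e_n(n)$. It is stable under the divided differences $\partial_a=(x_a-x_{a+1})^{-1}(1-t_{a,a+1})$. For $a<b$, let
\[
D_{ab}=\partial_a\cdots\partial_{b-2}\,\partial_{b-1}\,\partial_{b-2}\cdots\partial_a,
\]
the product along a reduced word of $t_{ab}$. We use three classical facts \cite{Mac}.
\begin{enumerate}
\item[(a)] The $\Schub_w$ with $w\in S_n$ form a basis of $\C[x_1,\dots,x_n]/I$, and $\Schub_{\id}=1$.
\item[(b)] (Monk's rule.) Modulo $I$, we have $x_j\Schub_w=\sum_{b>j}\Schub_{wt_{jb}}-\sum_{a<j}\Schub_{wt_{aj}}$, where only permutations in $S_n$ of length $\ell(w)+1$ are kept.
\item[(c)] $D_{ab}\Schub_w$ equals $\Schub_{wt_{ab}}$ if $\ell(wt_{ab})=\ell(w)-\ell(t_{ab})$, and $0$ otherwise.
\end{enumerate}

Let $\psi:\C[x_1,\dots,x_n]\to K$ be the linear map that vanishes on $I$ and sends $\Schub_w$ to $F(w)$. For every polynomial $g$,
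\begin{equation}\label{E:psi}
\Phi(x_j)\psi(g)=\psi(x_jg)+\sum_{b>j}\Phi(q_{jb})\psi(D_{jb}g)-\sum_{a<j}\Phi(q_{aj})\psi(D_{aj}g).
\end{equation}
Indeed, both sides vanish for $g\in I$. For $g=\Schub_w$, the left side is $F(X_jw)$ by Proposition \ref{P:Monk}. The terms of $X_jw$ from the first case of \eqref{E:T} contribute $\psi(x_jg)$, by (b). Those from the second case contribute the two sums, by (c) and \eqref{E:q}.

\begin{prop}\label{P:E}
Let $0\le m\le n-1$, and let $f\in\C[x_1,\dots,x_n]$ be symmetric in $x_1,\dots,x_{m+1}$. Then for all $i$,
\[
\psi\big(e_i(m)f\big)=\Phi\big(E^q_i(m)\big)\,\psi(f).
\]
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $m=1$, the terms below that involve $m-2$ are to be omitted. Put $g=e_{i-1}(m-1)f$. Then $\partial_ag=0$ for $a<m-1$ and for $a=m$, while $\partial_{m-1}g=e_{i-2}(m-2)f$. The rightmost factor of $D_{ab}$ is $\partial_a$, so \eqref{E:psi} with $j=m$ reduces to
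\[
\psi(x_mg)=\Phi(x_m)\psi(g)+\Phi(q_{m-1})\psi\big(e_{i-2}(m-2)f\big).
\]
Since $e_i(m)f=e_i(m-1)f+x_mg$, the induction hypothesis gives
\[
\psi\big(e_i(m)f\big)=\Phi\big(E^q_i(m-1)+x_mE^q_{i-1}(m-1)+q_{m-1}E^q_{i-2}(m-2)\big)\,\psi(f).
\]
Now apply \eqref{E:E}.
\end{proof}

The product $e_{i_{m+1}}(m+1)\cdots e_{i_{n-1}}(n-1)$ is symmetric in $x_1,\dots,x_{m+1}$, and $\psi(1)=1$. Applying Proposition \ref{P:E} for $m=1,\dots,n-1$ in turn, we get
\[
\psi\big(e_{i_1}(1)\cdots e_{i_{n-1}}(n-1)\big)=\Phi\big(E^q_{i_1}(1)\cdots E^q_{i_{n-1}}(n-1)\big).
\]
By the definition of $\Schub^q_w$, it follows that
\begin{equation}\label{E:final}
\Phi(\Schub^q_w)=\psi(\Schub_w)=F(w).
\end{equation}

\begin{remark}
The induction step also works for $m=n$ and $f=1$, where it gives $\Phi(E^q_i(n))=\psi(e_i(n))=0$ for $i\ge1$. These equations say that $\Phi$ makes the Lax matrix of the Toda lattice nilpotent. In \cite{LS} this property is the origin of the substitution.
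\end{remark}

\section{Identification of $\la(w)$}\label{S:la}

We recall the definition of $\la(w)$ from \cite{LS}. Let $c_i=s_{n-i}\cdots s_{n-1}\in S_n$. A permutation with $w(1)=1$ factors uniquely as
\[
w=c_{n-2}^{m_1}c_{n-3}^{m_2}\cdots c_1^{m_{n-2}},\qquad 0\le m_r\le n-1-r,
\]
and $\la(w)$ is the partition with $m_r$ parts equal to $r$. The definition is extended to $S_n$ by requiring that $\la(w)$ be unchanged when a constant is added modulo $n$ to all the values of $w$.

\begin{lem}\label{L:la}
The window $y=w-n\sum_{i\in\Des(w)}\omega_i$ is increasing, and $\beta(y)=\la(w)$.
\end{lem}
\begin{proof}
We have $y_r\equiv w(r)$ and $0<y_{r+1}-y_r<n$. By \eqref{E:beta}, the multiplicity of $r$ in $\beta(y)$ is therefore the number $N_r$ of values among $w(r+2),\dots,w(n)$ that one passes in walking upward around $\Z/n\Z$ from $w(r)$ to $w(r+1)$. In particular $N_{n-1}=0$. Adding a constant to all values does not change $N_r$, so we may assume that $w(1)=1$.

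Build $w$ from the identity by multiplying on the right by the factors $c_{n-1-r}^{m_r}$ in order. The $r$-th factor rotates the entries in positions $r+1,\dots,n$ to the left by $m_r$ steps. Rotation preserves cyclic order. So by induction, just before this factor is applied, the entries in positions $r,\dots,n$ are in cyclically increasing order, starting with $w(r)$. At that moment $w(r+1)$ is in position $r+1+N_r$. The $r$-th factor must bring it to position $r+1$, because later factors fix that position. Hence $m_r=N_r$.
\end{proof}

\begin{example}
For $w=[1,4,2,5,3]$, the values counted by $N_1$, $N_2$, $N_3$ are $\{2,3\}$, $\{5\}$, $\{3\}$. Thus $\la(w)=(3,2,1,1)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $y$ be as in Lemma \ref{L:la}. By \eqref{E:final} and \eqref{E:rect},
\[
\Phi(\Schub^q_w)=F(w)=\frac{F(y)}{\prod_{i\in\Des(w)}\tau_i}=\frac{s^{(k)}_{\la(w)}}{\prod_{i\in\Des(w)}s_{R_i}}.\qedhere
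\]
\end{proof}

\end{document}
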